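\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand{\putinbox}[1]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\medskip}
\newcommand{\mc}{\mathcal}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\hs}{\mathfrak h}
\newcommand{\bH}{\mathbf H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\gp}[3]{(#1\,|\,#2)_{#3}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

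\begin{document}

\title[Specializing without cocompactness]{Specializing relatively hyperbolic groups without cocompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groves--Manning and Oreg\'on-Reyes proved that a proper cocompact action of a relatively hyperbolic group on a $\CAT(0)$ cube complex is virtually special when the peripheral actions are. We remove cocompactness, and ask only that hyperplane stabilizers be relatively quasi-convex. We also show that the hypothesis on the peripheral \emph{actions} cannot be replaced by one on the peripheral \emph{groups}. There is a group, hyperbolic relative to products of two free groups, which acts properly on a finite-dimensional $\CAT(0)$ cube complex although none of its finite index subgroups maps onto $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

An action on a $\CAT(0)$ cube complex is \emph{co-special} if it is free and the quotient admits a local isometry to the Salvetti complex of a right-angled Artin group \cite{HW08}. It is \emph{virtually co-special} if its restriction to some finite index subgroup is co-special. A group with such an action is \emph{virtually special}. None of these terms implies compactness in this paper.

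Agol \cite{Agol} proved that every proper cocompact action of a hyperbolic group on a $\CAT(0)$ cube complex is virtually co-special. Oreg\'on-Reyes \cite{OR} and Groves--Manning \cite{GM} extended this to relatively hyperbolic groups, under a necessary condition on the peripheral subgroups.

Cocompactness is a serious restriction in the relative setting. Sageev's construction turns quasi-convex walls in a hyperbolic group into a cocompact action \cite{Sageev}. Relatively quasi-convex walls in a relatively hyperbolic group give an action which is in general cocompact only away from the peripheral subgroups \cite{HrW}. It is therefore natural to ask what is true for arbitrary proper actions.

\subsection{Main results}
Let $(G,\mc P)$ be relatively hyperbolic and let $G$ act on a $\CAT(0)$ cube complex $X$. We call the action \emph{proper} if vertex stabilizers are finite. We write $\Hull(E)$ for the least convex subcomplex containing $E$.

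\begin{assumption}\label{ass:special}
For each $P\in\mc P$ and each finite set $V$ of vertices of $X$, the action of $P$ on $\Hull(PV)$ is virtually co-special.
\end{assumption}

\begin{definition}\label{def:spanned}
For a finite subcomplex $V\subseteq X$ put
\[ Z_V=GV\cup\bigcup_{P\in\mc P}G\cdot\Hull(PV). \]
The action is \emph{finitely spanned} if there is a $V$ such that any two intersecting halfspaces of $X$ have a common vertex in $Z_V$.
\end{definition}

Cocompact actions are finitely spanned. So is the action on the cube complex dual to any $G$--invariant wallspace structure on $G$, with $V$ a single principal vertex.

\begin{thmA}\label{t:main}
Let $(G,\mc P)$ be relatively hyperbolic, and let $G$ act properly on a $\CAT(0)$ cube complex $X$ with relatively quasi-convex hyperplane stabilizers.
\begin{enumerate}
\item If Assumption~\ref{ass:special} holds, then $G$ is virtually special. More precisely, every finite subcomplex of $X$ lies in a $G$--invariant $\CAT(0)$ subcomplex, isometrically embedded for the combinatorial metric, on which $G$ acts virtually co-specially with finitely many orbits of hyperplanes.
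\item If the action is finitely spanned, then it is virtually co-special if and only if Assumption~\ref{ass:special} holds.
\end{enumerate}
\end{thmA}

We do not assume that $X$ is finite-dimensional or locally finite, or that hyperplane stabilizers are finitely generated. For a proper cocompact action, hyperplane stabilizers are automatically relatively quasi-convex, and Assumption~\ref{ass:special} is equivalent to the hypotheses of \cite{GM,OR}; see \cite[Remark 1.3 and Proposition 1.8]{GM}. Thus Theorem~\ref{t:main} contains \cite[Theorem A]{GM}.

One would like a statement about groups alone: a group which is hyperbolic relative to virtually special subgroups, and acts properly on a $\CAT(0)$ cube complex, should be virtually special. This is false.

\begin{thmA}\label{t:counter}
There is a finitely generated group $G$ with the following properties.
\begin{enumerate}
\item $G$ is hyperbolic relative to finitely many copies of $F\times F$, where $F$ is free of finite rank.
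\item $G$ acts metrically properly on a finite-dimensional $\CAT(0)$ cube complex. The action is finitely spanned, and its hyperplane stabilizers are relatively quasi-convex.
\item Every finite index subgroup of $G$ has finite abelianization. In particular $G$ is not virtually special.
\end{enumerate}
\end{thmA}

\begin{remark}
Theorem~\ref{t:counter} uses the existence of a non-hyperlinear group, established in the recent preprints \cite{ALT,Thom}. The other results do not depend on these.
\end{remark}

\begin{remark}
Section~\ref{sec:examples} shows that one cannot always take the subcomplex in Theorem~\ref{t:main}(1) to be $X$, and that no such subcomplex need exist without quasi-convexity. We do not know whether quasi-convexity is needed for the conclusion that the \emph{group} is virtually special. In particular we do not decide whether every hyperbolic group acting properly on a $\CAT(0)$ cube complex is virtually special.
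\end{remark}

\subsection{Relationship to earlier work}
The closest results are those of \cite{GM,OR}. Specialness of certain non-cocompact cubulations was proved by Przytycki--Wise for mixed $3$--manifold groups \cite{PW}, and by Wise for sparse complexes with suitable hierarchies \cite{Wise}.

We do not reprove Agol's theorem. It enters through the following notion and theorem of Groves and Manning. A subgroup is \emph{full} if it meets each conjugate of each $P\in\mc P$ in a finite or finite index subgroup.

\begin{definition}[{\cite[Definition 1.9]{GM}}]
An action of $G$ on a $\CAT(0)$ cube complex is \emph{weakly relatively geometric} if it is cocompact, each $P\in\mc P$ has a fixed point, and each infinite cell stabilizer is full relatively quasi-convex and splits as a graph of finite and full parabolic groups over finite edge groups.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.8]{GM}, for full subgroups}]\label{t:GM}
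Suppose $(G,\mc P)$ has a weakly relatively geometric action and each $P\in\mc P$ is residually finite. If $B_1,B_2$ are full relatively quasi-convex subgroups, then every double coset $B_1gB_2$ is separable in $G$. In particular $G$ is residually finite.
\end{theorem}

The augmented walls of Section~\ref{sec:walls} are a variant of the scatterings of \cite{GM}, which rest on the combination theorem of Mart\'inez-Pedroza \cite{MP}. Section~\ref{sec:recub} adapts the compactness argument of Bergeron--Wise \cite{BW}; compare \cite{EG}. Proposition~\ref{p:exceptional} is in the spirit of \cite{HrW}. Sources for the ideas in Theorem~\ref{t:counter} are given in Section~\ref{sec:counter}.

\subsection{Strategy}
The first step extends \cite[Theorem C]{GM} to actions which are not cocompact.

\begin{assumption}\label{ass:sep}
For every hyperplane $H$ and every $P\in\mc P$, the subgroup $\Stab(H)\cap P$ is separable in $P$.
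\end{assumption}

\begin{thmA}\label{t:recub}
Let $(G,\mc P)$ be relatively hyperbolic, and let $G$ act properly on a $\CAT(0)$ cube complex with relatively quasi-convex hyperplane stabilizers. If Assumption~\ref{ass:sep} holds, then $G$ has a weakly relatively geometric action.
\end{thmA}

In the cocompact case one finishes by separating finitely many double cosets of hyperplane stabilizers. In our setting there may be infinitely many orbits of crossing and of osculating pairs of hyperplanes, so this is not enough. Instead we gather hyperplanes into augmented walls with full stabilizers. There are only finitely many orbits of pairs of augmented walls in contact. We prove that augmented walls do not inter-osculate, and then apply Theorem~\ref{t:GM}.

\subsection{Outline and conventions}
Section~\ref{sec:walls} constructs the augmented walls. Theorems~\ref{t:recub} and~\ref{t:main} are proved in Sections~\ref{sec:recub} and~\ref{sec:main}. Section~\ref{sec:examples} contains two elementary examples, and Section~\ref{sec:counter} proves Theorem~\ref{t:counter}.

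Relatively hyperbolic groups are finitely generated, and the members of $\mc P$ are infinite. Two distinct hyperplanes are \emph{in contact} if they are dual to edges with a common vertex. They \emph{osculate} if they are in contact and do not cross. By the Helly property, two hyperplanes of a convex subcomplex cross, or are in contact, in the subcomplex if and only if they do so in the ambient complex.

If $\mc P=\emptyset$, the subcomplex $X_V$ of Subsection~\ref{ss:core} is cocompact by \cite{Sageev}. Theorem~\ref{t:recub} is then immediate, and Theorem~\ref{t:main} follows from \cite{Agol}. We therefore assume $\mc P\ne\emptyset$ in Sections~\ref{sec:walls}--\ref{sec:main}.

\section{Tracks and augmented walls}\label{sec:walls}

\putinbox{In this section $(G,\mc P)$ is relatively hyperbolic and $G$ acts on a $\CAT(0)$ cube complex $X$ with relatively quasi-convex hyperplane stabilizers. The action need not be proper.}

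\subsection{The cusped space}
Fix a finite symmetric generating set $\Sigma$ of $G$ which contains generators of each $P\in\mc P$. A subset of $G$ is \emph{connected} if it spans a connected subgraph of the Cayley graph. A \emph{coset} means a left coset $p=gP$ with $P\in\mc P$, and $G_p=gPg^{-1}$. Cosets are connected.

Let $(\mc X,d)$ be the cusped space of \cite{GM08}, obtained by attaching a horoball to the Cayley graph along each coset. It is a locally finite $\delta$--hyperbolic graph whose vertices of depth zero form $G$. Distances in $G$ are measured with $d$ unless we say otherwise, and $\gp xzy$ is the Gromov product based at $y$. We use the following standard facts.

\begin{enumerate}
\item[(C1)] Horoballs are uniformly quasi-convex and have uniformly bounded coarse intersections. Consecutive points of $G$ on a geodesic are adjacent in the Cayley graph or lie in a common coset.
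\item[(C2)] A geodesic between points $x,z$ of a coset stays uniformly close to a path which descends vertically into the horoball, to depth about $d(x,z)/2$, and returns vertically. Hence if $y\in G$ and $\gp xzy\le c$, then $d(y,\{x,z\})$ is bounded in terms of $c$.
\item[(C3)] There is $c_0$ with the following property. Let each of $p\neq q$ be a coset or a single point of $G$, and let $v\in p$, $u\in q$ realize $d(p,q)$. Then for all $x\in p$ and $z\in q$,
\[ d(x,z)\ge d(x,v)+d(v,u)+d(u,z)-c_0. \]
\item[(C4)] Given finitely many pairwise intersecting $\lambda$--quasi-convex subsets of $\mc X$, some point lies within a distance of all of them that depends only on $\lambda$ and $\delta$ \cite{CDV}.
\end{enumerate}

Call $T\subseteq G$ \emph{relatively quasi-convex} if for every $c$ there is $c'$ such that $d(y,T)\le c'$ whenever $y\in G$, $x,z\in T$ and $\gp xzy\le c$. This property is invariant under finite Hausdorff distance. By (C1) and (C2), it suffices to check it for $y$ on a geodesic from $x$ to $z$. For subgroups it is therefore the usual notion \cite{Hruska}.

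\subsection{Tracks}
Fix a vertex $o\in X$ and a finite connected subgraph $V\subseteq X^{(1)}$ containing $o$ and $\Sigma o$. If $E\subseteq G$ is connected, so is $EV$. The \emph{track} of a hyperplane $H$ is
\[ T(H)=\{x\in G\mid H\text{ crosses }xV\}. \]
Let $\mc H$ be the set of hyperplanes with non-empty track. It consists of finitely many orbits, and each point of $G$ lies in finitely many tracks. The track $T(H)$ is a finite union of right cosets of $\Stab(H)$, so tracks are uniformly relatively quasi-convex.

Let $\mc C(H)$ be the set of cosets meeting $T(H)$. Let $U(H)\subseteq G$ be the union of these cosets, and $U^+(H)\subseteq\mc X$ the union of their horoballs. For a coset $p$, put $Y_p=\Hull(pV)$ and let $\mc H_p$ be the set of hyperplanes crossing $Y_p$. Then $H\in\mc H_p$ if and only if $p\in\mc C(H)$, and $\mc H_p$ consists of finitely many $G_p$--orbits.

\begin{lemma}\label{l:admissible}
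After enlarging $V$, the sets $U(H)$, $H\in\mc H$, are connected, and the sets $U^+(H)$ are uniformly quasi-convex.
\end{lemma}
\begin{proof}
Let $T_0(H)$ be the tracks for the given $V$. Choose $\mu$ so that every point of $G$ on a geodesic with endpoints in $T_0(H)$ is within word distance $\mu$ of $T_0(H)$. Replace $V$ by $\mathsf BV$, where $\mathsf B$ is the word ball of radius $\mu$. This does not change $\mc H$, and $T(H)$ is now the word $\mu$--neighborhood of $T_0(H)$.

A geodesic with endpoints in $T_0(H)$ has all its points of $G$ in $T(H)$, so every horoball it enters lies in $U^+(H)$. Replacing its excursions into horoballs by paths in cosets shows that $T_0(H)$ lies in one component of $U(H)$. Hence $U(H)$ is connected. Every horoball in $U^+(H)$ comes within $\mu$ of $T_0(H)$, so quasi-convexity follows from (C1) and thinness of polygons.
\end{proof}

\putinbox{From now on $V$ satisfies Lemma~\ref{l:admissible}. Constants may depend on $V$.}

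For a halfspace $\hs$ of $H$, with complement $\hs^*$, put
\[ G(\hs)=\{x\in G\mid xV\cap\hs\neq\emptyset\}\supseteq T(H). \]
Suppose $x,x'$ are consecutive points of $G$ on a geodesic, with $x\in G(\hs)$ and $x'o\notin\hs$. By (C1), either $xV$ or some $pV$ with $x\in p$ meets both sides of $H$. Thus $x\in U(H)$. In particular:
\begin{equation}\label{e:meets}
\text{if $H$ separates $xo$ from $zo$, every geodesic $[x,z]$ meets $U(H)$.}
\end{equation}

\begin{lemma}\label{l:qc}
For every $c$ there is $c'$ such that the following hold for $x,y,z\in G$ with $\gp xzy\le c$.
\begin{enumerate}
\item If $x,z\in U(H)$, then $d(y,T(H)\cup\{x,z\})\le c'$.
\item If $x,z\in G(\hs)$, then $d(y,G(\hs))\le c'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $t,t'\in T(H)$ sharing cosets with $x,z$ respectively. One of $\gp xty$, $\gp t{t'}y$, $\gp{t'}zy$ is at most $c+2\delta$. Apply (C2) or the relative quasi-convexity of $T(H)$.

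(2) We may assume that $y$ lies on a geodesic $[x,z]$ and that $y\notin G(\hs)$. Replace $x$ and $z$ by the points of $G(\hs)$ on this geodesic nearest to $y$ on either side. As observed above, these lie in $U(H)$, so (1) applies.
\end{proof}

For a vertex $v\in X$ and $r\geq0$, let
\[ C_r(v)=\{x\in G\mid d(x,G(\hs))\le r\text{ for every halfspace }\hs\ni v\}. \]

\begin{lemma}\label{l:Cr}
For each $r$, only finitely many halfspaces $\hs$ satisfy $o\notin\hs$ and $d(1,G(\hs))\le r$. The pairs $(v,x)$ with $x\in C_r(v)$ lie in finitely many $G$--orbits. In particular, $C_r(v)$ consists of finitely many $\Stab(v)$--orbits.
\end{lemma}
\begin{proof}
Such a halfspace separates $o$ from one of the finitely many vertices of $\bigcup_{d(1,x)\le r}xV$. If $1\in C_r(v)$, then $v$ differs from $o$ only on these halfspaces, which leaves finitely many choices for $v$.
\end{proof}

\subsection{The subcomplex spanned by $V$}\label{ss:core}
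Let $X_V$ be the full subcomplex on those vertices $v$ for which any two halfspaces containing $v$ have a common vertex in $Z_V$. The set $Z_V$ is connected, so distinct hyperplanes of $\mc H$ induce distinct partitions of its vertices. The complex $X_V$ is dual to this wallspace. It is embedded in $X$ by orienting all other hyperplanes towards $Z_V$.

Thus $X_V$ is a $G$--invariant, isometrically embedded $\CAT(0)$ subcomplex with set of hyperplanes $\mc H$. It contains each $Y_p$ as a convex subcomplex. If the action is finitely spanned, then $X_V=X$ for large $V$.

\begin{lemma}\label{l:share}
\begin{enumerate}
\item If $\hs\cap Z_V$ meets both sides of $H$, then $G(\hs)$ meets $U(H)$.
\item Two hyperplanes which cross in $X_V$ lie in a common $\mc H_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $J$ be the hyperplane of $\hs$. If $J\notin\mc H$ then $G(\hs)=G$, so assume $J\in\mc H$. Let $E$ be the union of the cosets meeting $G(\hs)$. A path from $G(\hs)$ to $T(J)$ stays in $G(\hs)$ until it first meets $T(J)$, and $U(J)\subseteq E$ is connected. So $E$ is connected.

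A halfspace meets $Y_p$ only if it meets $pV$. Hence the connected set $EV$ meets both sides of $H$, and $E$ meets $T(H)$. So some coset meets both $G(\hs)$ and $T(H)$, as required.

(2) If $J$ crosses $H$ in $X_V$, then (1) applies to both halfspaces of $J$. The connected set $U(H)V$ therefore meets both sides of $J$, and $U(H)$ meets $T(J)$.
\end{proof}

\subsection{Augmented walls}
Choose finite index normal subgroups $N_P\unlhd P$ for $P\in\mc P$, and put $N_{gP}=gN_Pg^{-1}$. Call this choice \emph{$R$--deep} if the following holds.
\begin{quote}
Whenever $u\in p$, $J\in\mc H_p$, $n\in N_p$, and both $T(J)$ and $T(nJ)$ come within $R$ of $u$, we have $nJ=J$.
\end{quote}
Under Assumption~\ref{ass:sep}, all sufficiently small choices are $R$--deep. Indeed, we may take $p=P$ and $u=1$. Only finitely many pairs $J\neq J'$ have tracks within $R$ of $1$, and for each of them $\{h\in P\mid hJ=J'\}$ is a separable set not containing $1$.

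Consider the $G$--invariant equivalence relation on $\mc H$ generated by $J\sim nJ$, for $J\in\mc H_p$ and $n\in N_p$. Its classes are the \emph{augmented walls}. For an augmented wall $\bH$, let $\mc C(\bH)$, $U(\bH)$ and $U^+(\bH)$ be the unions of the corresponding sets over $J\in\bH$. Each $\mc H_p$ meets only finitely many augmented walls. So each point of $G$ lies in only finitely many $U(\bH)$.

A \emph{chain from $p_0$ to $p_{n+1}$} is a sequence $p_0,J_0,p_1,J_1,\dots,J_n,p_{n+1}$, with $n\ge0$, such that:
\begin{itemize}
\item $p_i\in\mc C(J_{i-1})$ and $J_i\in N_{p_i}J_{i-1}\setminus\{J_{i-1}\}$ for $1\le i\le n$;
\item $p_0$ is a coset in $\mc C(J_0)$ or a point of $T(J_0)$, and likewise for $p_{n+1}$ and $J_n$;
\item $p_i\neq p_{i+1}$ for all $i$.
\end{itemize}
Taking a shortest sequence shows that any two distinct cosets in $\mc C(\bH)$ are joined by a chain in $\bH$. Similarly, if $H\in\bH$, a point of $T(H)$ is joined to any coset in $\mc C(\bH)$ by a chain with $J_0=H$.

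Given a chain, choose $v_i\in p_i$ and $u_{i+1}\in p_{i+1}$ realizing $d(p_i,p_{i+1})$, for $0\le i\le n$. Let $u_0\in p_0$ and $v_{n+1}\in p_{n+1}$ be arbitrary. Let $\gamma$ be a broken geodesic through $u_0,v_0,u_1,v_1,\dots,u_{n+1},v_{n+1}$.

\begin{lemma}\label{l:chain}
There are constants $c$ and $R_0>5c$ such that the following hold for every $R$--deep choice with $R\ge R_0$, and every chain.
\begin{enumerate}
\item The points $v_i,u_{i+1}$ are within $c$ of $T(J_i)$, and $d(u_i,v_i)\ge R-c$ for $1\le i\le n$.
\item The path $\gamma$ is at Hausdorff distance at most $c$ from any geodesic with the same endpoints, and $\gp xzy\le c$ whenever $x,y,z$ occur in this order on $\gamma$.
\item If $n\ge1$, then $d(u_0,u_1)+d(v_1,v_{n+1})\le d(u_0,v_{n+1})-R+5c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The track $T(J_i)$ meets $p_i$ and $p_{i+1}$. By (C3) and relative quasi-convexity, it comes uniformly close to $v_i$ and $u_{i+1}$. So $u_i$ is near $T(J_{i-1})$ and $v_i$ is near $T(J_i)$, and the lower bound in (1) follows from $R$--depth.

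By (1), a subpath of $\gamma$ of length less than $R-c$ lies in some
\[ [u_i,v_i]\cup[v_i,u_{i+1}]\cup[u_{i+1},v_{i+1}], \]
which is a $(1,c_0)$--quasi-geodesic by (C3). For large $R$, the local-to-global principle \cite[Chapter 3]{CDP} makes $\gamma$ a uniform quasi-geodesic. After increasing $c$, (2) follows from the Morse lemma. Two applications of (2) give
\[ d(u_0,u_1)+d(u_1,v_1)+d(v_1,v_{n+1})\le d(u_0,v_{n+1})+4c, \]
and (3) follows.
\end{proof}

\begin{corollary}\label{c:walls}
Let $\bH$ be an augmented wall for an $R$--deep choice with $R\ge R_0$.
\begin{enumerate}
\item If $p\in\mc C(\bH)$, then $\bH\cap\mc H_p$ is a single $N_p$--orbit. Distinct members of $\bH$ have tracks at least $R-5c$ apart.
\item $U(\bH)$ is connected, and $U^+(\bH)$ is quasi-convex with a constant independent of $R$ and of the $N_P$.
\item For each $r$ there is $r'$, independent of $R$ and of the $N_P$, with the following property. If a coset contains two points at distance at least $r'$, both within $r$ of $U^+(\bH)$, then it belongs to $\mc C(\bH)$.
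\item $\Stab(\bH)$ is full relatively quasi-convex.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) A shortest sequence joining two different $N_p$--orbits in $\bH\cap\mc H_p$ would give a chain from $p$ to $p$ with $n\geq1$. This contradicts Lemma~\ref{l:chain}(3), with $u_0=v_{n+1}$. The second assertion is the same inequality for a chain between two points.

(2) Connectedness follows from Lemma~\ref{l:admissible}. Each segment of $\gamma$ has its endpoints in some $U(J_i)$, so $\gamma$ stays uniformly close to $U^+(\bH)$. Now use Lemma~\ref{l:chain}(2) and (C1).

(3) By (2), a geodesic between the two points stays close to $U^+(\bH)$. By (C2), it goes deep into the horoball of the coset. That horoball must therefore be one of those forming $U^+(\bH)$.

(4) The group $B=\Stab(\bH)$ contains $\Stab(J)$ for $J\in\bH$, and $N_p$ for $p\in\mc C(\bH)$. It is thus transitive on $\bH$ and has finitely many orbits in $U(\bH)$. By (2), $U(\bH)$ is relatively quasi-convex, and hence so is $B$. If $B\cap G_q$ is infinite, apply (3) to two distant points of one of its orbits in $q$. We get $q\in\mc C(\bH)$, and so $N_q\le B$.
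\end{proof}

\section{Proof of Theorem~\ref{t:recub}}\label{sec:recub}

\putinbox{In this section the action on $X$ is also proper, and Assumption~\ref{ass:sep} holds.}

We write $\Lambda E\subseteq\partial\mc X$ for the limit set of $E\subseteq G$. A geodesic ray converging to a non-parabolic point contains infinitely many points of $G$.

\begin{lemma}\label{l:hyperplane}
If $\xi\neq\eta$ are non-parabolic points of $\partial\mc X$, there is a halfspace $\hs$ with $\xi\notin\Lambda G(\hs^*)$ and $\eta\notin\Lambda G(\hs)$.
\end{lemma}
\begin{proof}
Call $\hs$ \emph{large} if $\Lambda G(\hs)$ contains both $\xi$ and $\eta$. Since $\Lambda G(\hs)\cup\Lambda G(\hs^*)=\partial\mc X$, it suffices to find a hyperplane with no large halfspace.

Suppose there is none. For each hyperplane select a large halfspace, taking the one containing $o$ if both are large. Selected halfspaces pairwise intersect. Indeed, if two were disjoint, then both complements would be large, so both would contain $o$.

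By Lemma~\ref{l:qc}(2), there is $r$ such that every $y\in G$ on a geodesic from $\xi$ to $\eta$ is within $r$ of $G(\hs)$ for all large $\hs$. By Lemma~\ref{l:Cr}, all but finitely many selected halfspaces contain $yo$. The selection therefore defines a vertex $v$ of $X$, and $C_r(v)$ contains infinitely many points $y$. Since $\Stab(v)$ is finite, this contradicts Lemma~\ref{l:Cr}.
\end{proof}

An augmented wall $\bH$ determines a partition $\{E,E^*\}$ of $G$, according to the parity of the number of members of $\bH$ separating $o$ from $xo$. This partition is preserved by $\Stab(\bH)$. If an edge of the Cayley graph joins $E$ to $E^*$, both its endpoints lie in $U(\bH)$.

\begin{lemma}\label{l:augsep}
If $\xi\neq\eta$ are non-parabolic, then for some $R_0$--deep choice there is an augmented wall whose partition satisfies $\xi\notin\Lambda E^*$ and $\eta\notin\Lambda E$.
\end{lemma}
\begin{proof}
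Let $\hs$ be given by Lemma~\ref{l:hyperplane}, let $H$ be its hyperplane, and fix $x_0\in T(H)$. Neither $\xi$ nor $\eta$ lies in $\Lambda T(H)$. Neither lies in $\Lambda U(H)$ either. For otherwise Lemma~\ref{l:qc}(1) would put every point of $G$ on a ray from $x_0$ to that point uniformly close to $T(H)$. So there is $M$ such that $\gp\xi z{x_0}\le M$ and $\gp\eta z{x_0}\le M$ for all $z\in U(H)$.

Make an $R$--deep choice and let $\bH$ be the class of $H$. Given $z\in U(\bH)\setminus U(H)$, take a chain with $J_0=H$ from $x_0$ to a coset containing $z$, and put $v_{n+1}=z$. Then $n\ge1$ and $v_1\in U(H)$, and Lemma~\ref{l:chain} gives $\gp z{v_1}{x_0}\ge R-4c$. If $R$ is large, it follows that $\gp\xi z{x_0}$ and $\gp\eta z{x_0}$ are at most $M+2\delta$.

There are thus neighborhoods $O_\xi,O_\eta$ of $\xi,\eta$, independent of $R$, such that geodesics between points of $G\cap O_\xi$, or of $G\cap O_\eta$, miss $U(\bH)$. By \eqref{e:meets}, each of these two subsets of $G$ lies in one part of the partition.

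Fix $y\in G\cap O_\xi$ and $y'\in G\cap O_\eta$ with $yo\in\hs$ and $y'o\in\hs^*$. Only finitely many hyperplanes separate $yo$ from $y'o$. By Corollary~\ref{c:walls}(1), for large $R$ the only one in $\bH$ is $H$. So $y$ and $y'$ lie in different parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:recub}]
\emph{Choice of walls.}
Say that $\{E,E^*\}$ \emph{cuts} a continuum $\kappa\subseteq\partial\mc X$ if $\kappa$ lies in neither $\Lambda E$ nor $\Lambda E^*$. This is an open condition on $\kappa$ in the Hausdorff topology. A non-degenerate continuum is uncountable, so it contains two non-parabolic points and is cut by a partition as in Lemma~\ref{l:augsep}.

Every bi-infinite geodesic contains a point of $G$. Hence, for a fixed visual metric, there is $\epsilon>0$ such that every non-degenerate continuum has a translate of diameter at least $\epsilon$. The continua of diameter at least $\epsilon$ form a compact space. Thus finitely many $G$--orbits of partitions, possibly coming from different deep choices, cut all non-degenerate continua.

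These partitions make $G$ a wallspace, because the sets $U(\bH)$ form a locally finite family. For the same reason, each wall comes from only finitely many augmented walls. So wall stabilizers are full relatively quasi-convex, by Corollary~\ref{c:walls}(4). Let $\widehat X$ be the dual cube complex.

\emph{Cocompactness.}
Suppose the connected sets $U(\bH)$ and $U(\bH')$ are disjoint. Then each lies on one side of the other wall, and the walls do not cross. So for a family of pairwise crossing walls, the sets $U^+(\bH)$ pairwise intersect. By (C4), some point of $\mc X$ is uniformly close to all of them. If this point is deep in a horoball, they all contain that horoball. In any case the sets $U(\bH)$ all meet a ball in $G$ of uniform radius.

By local finiteness there are finitely many orbits of such families. Hence $\widehat X$ is finite-dimensional and has finitely many orbits of maximal cubes.

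\emph{Peripheral subgroups.}
If a wall separates two points of a coset $p$, then $p\subseteq U(\bH)$. Only finitely many walls do so. Thus $G_p$ has a finite orbit of vertices in $\widehat X$, and it fixes a point.

\emph{Stabilizers.}
Let $v$ be a vertex of $\widehat X$ and $L=\Stab(v)$. Of the sides $E$ selected by $v$, all but finitely many contain $1$. So there is $r$ with $d(1,E)\le r$ for all of them. By invariance, $L$ lies in the $r$--neighborhood of each such $E$. It follows that no wall cuts a continuum in $\Lambda L$, so $\Lambda L$ is totally disconnected.

Now apply Section~\ref{sec:walls} to $\widehat X$, based at the principal vertex of $1$. We have just seen that $L\subseteq C_r(v)$. By Lemma~\ref{l:qc}(2), the points of $G$ on geodesics between points of $L$ lie in some fixed $C_{r'}(v)$. By Lemma~\ref{l:Cr}, $L$ is relatively quasi-convex.

Suppose $L\cap G_p$ is infinite, and let $v_p$ be a vertex with finite $G_p$--orbit. A finite index subgroup of $L\cap G_p$ preserves each of the finitely many hyperplanes separating $v$ from $v_p$. Their stabilizers are full. So a finite index subgroup of $G_p$ preserves each of them and fixes $v_p$, and this subgroup fixes $v$. Thus $L$ is full.

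A cube stabilizer $L'$ contains the intersection of the corresponding vertex stabilizers with finite index. It is therefore full relatively quasi-convex \cite[Corollary 9.5]{Hruska}, with totally disconnected limit set. It is hyperbolic relative to its infinite maximal parabolic subgroups, with Bowditch boundary $\Lambda L'$ \cite[Theorem 9.1]{Hruska}.

By \cite[Section 10]{Bowditch}, a relatively hyperbolic group splits as a finite graph of groups with finite edge groups, in which each vertex group is relatively hyperbolic with boundary a connected subset of the whole boundary. For $L'$ these boundaries have at most one point. So the vertex groups are finite or full parabolic.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{sec:main}

\subsection{Peripheral actions}
We first record some standard consequences of specialness; compare \cite{HW08}.

\begin{lemma}\label{l:periph}
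Suppose $P$ acts virtually co-specially on $Y$ with finitely many orbits of hyperplanes. Then $P$ is residually finite, $Y$ is locally finite, and the following hold.
\begin{enumerate}
\item For all hyperplanes $J,J'$, the sets $\{h\mid hJ=J'\}$ and $\{h\mid J\text{ crosses }hJ'\}$ are separable in $P$.
\item There is a finite index subgroup $\dot P\le P$ such that, for $h\in\dot P$, no $J$ is in contact with $hJ$, and $J$ does not cross $hJ'$ whenever $J,J'$ osculate.
\end{enumerate}
\end{lemma}
\begin{proof}
A finite index subgroup of $P$ embeds in a finitely generated right-angled Artin group $A$, so that $Y$ is equivariantly a convex subcomplex of the universal cover of the Salvetti complex. It suffices to prove (1) and (2) for $A$.

Let $\rho_I\colon A\to A_I$ be the retraction onto the subgroup generated by a set $I$ of standard generators. Then $g\in A_IA_{I'}$ if and only if
\[ g=\rho_I(g)\,\rho_{I\cap I'}(g)^{-1}\rho_{I'}(g). \]
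Since $A$ is residually finite, $A_IA_{I'}$ is separable. The hyperplane $H_s$ dual to $[1,s]$ has stabilizer $A_{\operatorname{lk}(s)}$. It crosses $gH_t$ exactly when $s,t$ are adjacent and $g\in A_{\operatorname{lk}(s)}A_{\operatorname{lk}(t)}$. This gives (1).

Hyperplanes in contact with adjacent labels must cross. Two hyperplanes in contact with the same label $s$ differ by an element of odd $s$--exponent. So (2) holds for the kernel of $A\to H_1(A;\Z/2)$.
\end{proof}

\putinbox{For the rest of this section the action on $X$ is proper and Assumption~\ref{ass:special} holds. Crossing and contact are understood in $X_V$.}

Every hyperplane of $X$ crosses $\Hull(PV')$ for some finite $V'$. So Lemma~\ref{l:periph} implies Assumption~\ref{ass:sep}. By Theorem~\ref{t:recub}, the conclusion of Theorem~\ref{t:GM} holds for $G$.

\subsection{Contact outside the peripheral complexes}
Call a pair of hyperplanes in contact \emph{exceptional} if no $\mc H_p$ contains both.

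\begin{proposition}\label{p:exceptional}
There are finitely many $G$--orbits of exceptional pairs.
\end{proposition}
\begin{proof}
Let $v$ be a vertex of $X_V$, and let $H$ be dual to an edge of $X_V$ at $v$. Then
\begin{equation}\label{e:adjacent}
G(\hs)\cap U(H)\neq\emptyset\quad\text{for every halfspace }\hs\ni v.
\end{equation}
This is clear if $\hs$ is a halfspace of $H$. Otherwise $\hs$ contains both ends of the edge, and Lemma~\ref{l:share}(1) applies.

We first show that $X_V$ is locally finite. Choose $r$ with $1\in C_r(v)$. For $H$ as above, let $x_H$ be a point of $U(H)$ closest to $1$. By quasi-convexity of $U^+(H)$, the product $\gp1z{x_H}$ is uniformly bounded for $z\in U(H)$. By \eqref{e:adjacent} and Lemma~\ref{l:qc}(2), $x_H$ lies in a fixed $C_{r'}(v)$, which is finite. So all these $H$ lie in finitely many of the sets $\mc H_p$. Those in $\mc H_p$ are dual to edges of $Y_p$ at the vertex of $Y_p$ nearest to $v$. There are finitely many of them, by Lemma~\ref{l:periph}.

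Now let $H,H'$ be an exceptional pair in contact at $v$. The sets $U^+(H)$ and $U^+(H')$ share no horoball, so the distance between them is realized by points $x\in U(H)$ and $x'\in U(H')$. Let $c_1$ be a large constant, independent of the pair.

Suppose first that $\gp z{z'}x\le c_1$ for all $z\in U(H)$ and $z'\in U(H')$. By \eqref{e:adjacent} and Lemma~\ref{l:qc}(2), $x\in C_{r}(v)$ for a uniform $r$. So $v$ lies in one of finitely many orbits. By local finiteness, so does the pair.

Otherwise $\gp z{z'}x>c_1$ for some $z,z'$. A geodesic between two far apart quasi-convex sets passes close to the ends of a shortest segment joining them. So $d(x,x')$ is bounded independently of $c_1$. Let $m\in[x,z]$ be at distance $c_1/2$ from $x$. It is uniformly close to $[x',z']$, and hence to both $U^+(H)$ and $U^+(H')$. Since these share no horoball, $m$ has uniformly bounded depth.

We obtain $y\in G$ near $m$ with $\gp xzy\le c_2$ and $\gp{x'}{z'}y\le c_2$, at distance at least $c_1/2-c_2$ from $x,x',z,z'$. Here $c_2$ does not depend on $c_1$. If $c_1$ is large enough, Lemma~\ref{l:qc}(1) puts $y$ uniformly close to both $T(H)$ and $T(H')$. There are only finitely many orbits of such pairs.
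\end{proof}

\subsection{Augmented walls do not inter-osculate}
Choose $r$ so that the tracks of any exceptional pair come within $r$ of each other. Fix $R$ large compared with $r$, with $R_0$, and with the constants of Corollary~\ref{c:walls}. By Lemma~\ref{l:periph}, we can make an $R$--deep choice with two further properties.
\begin{enumerate}
\item[(N1)] The action of $N_p$ on $Y_p$ satisfies Lemma~\ref{l:periph}(2).
\item[(N2)] Suppose $J,J'\in\mc H_p$ have tracks within $R$ of a point of $p$. If $J$ crosses $nJ'$ for some $n\in N_p$, then $J$ crosses $J'$.
\end{enumerate}
For (N2), as for $R$--depth, there are only finitely many pairs $J,J'$ to consider up to the action of $G$.

\begin{proposition}\label{p:noosc}
Let $H_1,H_2$ be in contact, and let $\bH_1,\bH_2$ be their augmented walls. Then $\bH_1\neq\bH_2$. If $H_1,H_2$ osculate, then no member of $\bH_1$ crosses a member of $\bH_2$.
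\end{proposition}
\begin{proof}
Let $\mc D=\mc C(\bH_1)\cap\mc C(\bH_2)$. Consider a chain in $\bH_i$ with $n\ge1$. Suppose $u_0,v_{n+1}$ realize $d(p_0,p_{n+1})$ and lie within $r$ of $U(\bH_{3-i})$. By Lemma~\ref{l:chain} and Corollary~\ref{c:walls}(2), the points $u_1,v_1\in p_1$ are at least $R-c$ apart, and their distance from $U^+(\bH_{3-i})$ is bounded independently of $R$. Corollary~\ref{c:walls}(3) and Lemma~\ref{l:chain}(3) now give
\begin{equation}\label{e:descent}
p_1\in\mc D,\qquad \max\{d(p_0,p_1),d(p_1,p_{n+1})\}<d(p_0,p_{n+1})-2r.
\end{equation}

\emph{Case 1: the pair is exceptional.}
We show $\mc D=\emptyset$, which proves both assertions by Lemma~\ref{l:share}(2). Choose $x_i\in T(H_i)$ with $d(x_1,x_2)\le r$. If $\mc D\neq\emptyset$, let $q\in\mc D$ be closest to $x_1$. Join $x_i$ to $q$ by a chain with $J_0=H_i$. By \eqref{e:descent} and the choice of $q$, both chains have $n=0$. Then $H_1,H_2\in\mc H_q$, a contradiction.

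\emph{Case 2: $H_1,H_2\in\mc H_p$ for some $p$.}
Corollary~\ref{c:walls}(1) and (N1) give $\bH_1\ne\bH_2$. Call $q\in\mc D$ a \emph{crossing coset} if some member of $\bH_1\cap\mc H_q$ crosses some member of $\bH_2\cap\mc H_q$. We claim that if $q\in\mc D$ is a crossing coset, then so is every other $q'\in\mc D$.

We induct on $d(q,q')$. Join $q$ to $q'$ by a chain in $\bH_1$ and by a chain in $\bH_2$. If either has $n\geq1$, then \eqref{e:descent} gives a coset in $\mc D$ strictly closer to both $q$ and $q'$, and we apply the inductive hypothesis twice.

Otherwise there are hyperplanes $J_i\in\bH_i\cap\mc H_q\cap\mc H_{q'}$ for $i=1,2$. By Lemma~\ref{l:chain}(1), both tracks come within $c$ of a point of $q$ closest to $q'$. Since $q$ is a crossing coset, Corollary~\ref{c:walls}(1) shows that $J_1$ crosses some $N_q$--translate of $J_2$. By (N2), $J_1$ crosses $J_2$. So $q'$ is a crossing coset, and the claim is proved.

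Now suppose a member of $\bH_1$ crosses a member of $\bH_2$. By Lemma~\ref{l:share}(2) there is a crossing coset, so $p$ is one. Thus $H_1$ crosses an $N_p$--translate of $H_2$. By (N1), $H_1$ and $H_2$ do not osculate.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{t:main}]
We show that $G$ acts virtually co-specially on $X_V$. Say that two augmented walls cross, osculate or are in contact if some pair of their members does. Each $\mc H_p$ meets finitely many augmented walls. Together with Proposition~\ref{p:exceptional}, this shows that there are finitely many orbits of pairs of augmented walls in contact. Consider the sets
\[ \{g\mid\bH\text{ is in contact with }g\bH\}\quad\text{and}\quad\{g\mid\bH_1\text{ crosses }g\bH_2\}, \]
where $\bH$ runs over orbit representatives of augmented walls, and $(\bH_1,\bH_2)$ over orbit representatives of osculating pairs.

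Each of these finitely many sets is a finite union of double cosets of stabilizers of augmented walls. It is separable by Corollary~\ref{c:walls}(4) and Theorem~\ref{t:GM}. It does not contain $1$, by Proposition~\ref{p:noosc}. So some finite index normal subgroup $G_1$ misses all these sets. Since $G$ is residually finite, we may also assume that $G_1$ meets the finite kernel of the action on $X_V$ trivially.

For $g\in G_1$, no hyperplane $H$ is in contact with $gH$, and $H$ does not cross $gH'$ whenever $H,H'$ osculate. Counting modulo $2$ the hyperplanes of a given $G_1$--orbit which separate $o$ from $go$ defines a homomorphism $G_1\to\Z/2$. Let $G_2$ be the intersection of these finitely many kernels. An element of $G_1$ exchanging the sides of $H$ has odd count for $G_1H$, as one sees from a path in the carrier of $H$. So no element of $G_2$ exchanges the sides of a hyperplane.

An element of $G_2$ preserving a cube therefore fixes its vertices. An element of $G_2$ fixing a vertex fixes all incident edges, hence all of $X_V$, and so is trivial. Thus $G_2$ acts freely. In the quotient, hyperplanes are embedded and two-sided, and they neither self-osculate nor inter-osculate. By \cite{HW08} the action of $G_2$ is co-special.

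Since $V$ can be taken arbitrarily large, this proves (1) and the ``if'' part of (2). Conversely, a co-special action restricts to a co-special action of any subgroup on any invariant convex subcomplex.
\end{proof}

\section{Two examples}\label{sec:examples}

In both examples $\mc P=\emptyset$, so Assumption~\ref{ass:special} is vacuous.

\begin{example}[Passing to a subcomplex is necessary]
Let $X$ be the staircase formed by the unit squares $[i,i+1]\times[j,j+1]$ with $j\le i$. Let $\Z$ act by diagonal translations. The action is free and hyperplane stabilizers are trivial. The hyperplanes $H_i=\{x=i+\frac12\}$ and $J_j=\{y=j+\frac12\}$ cross exactly when $j\le i$. Thus $H_0$ osculates with $J_1$ and crosses $J_{1-n}$ for all $n\ge1$. The action is not virtually co-special.
\end{example}

\begin{example}[Quasi-convexity is necessary]
Let $F_2$ act on the product of its Cayley tree and the Bass--Serre tree of $\langle a,t\mid ta^2t^{-1}=a^3\rangle$. The action is free. In each finite quotient of the latter group $a$ has odd order, so $\langle a^2\rangle$ is not separable. Neither is its preimage in $F_2$. Every invariant isometrically embedded $\CAT(0)$ subcomplex has a hyperplane with this stabilizer. By Lemma~\ref{l:periph}, no subcomplex is as in Theorem~\ref{t:main}(1).
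\end{example}

\section{Proof of Theorem~\ref{t:counter}}\label{sec:counter}

We first find a subgroup $D<F\times F$ which is non-separable in a quantitative sense. We then impose relations on many copies of $F\times F$. These force every wall system to cross the generators of $D$ much less often than a certain element $g\notin D$. This can be achieved using the cosets of $D$ as walls, but not by any homomorphism from a finite index subgroup to $\Z$.

The vanishing argument is a variant of \.Zuk's spectral method \cite{Zuk}, and is related to the examples of Lubotzky--Manning--Wilton \cite{LMW}. The labels come from Wilson's cyclotomic method \cite{Wilson}. Walls in mod $2$ homology covers are due to Wise; see \cite{AGS}. For walls assembled from local cuts, compare \cite{Ashcroft,MS}.

\subsection{A fiber product}
Call a group \emph{invisible} if every homomorphism from it to the unitary group of a tracial ultraproduct of matrix algebras is trivial. We use the following theorem of Alekseev--Liu--Thom \cite{ALT}, which completes a construction of Thom \cite{Thom}. For this finitely presented form see \cite[Section 4]{GYZ}.

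\begin{theorem}\label{t:ALT}
There are a finitely presented group $Q_0$ and an element $w_0\neq1$ of $Q_0$ which is killed by every homomorphism from $Q_0$ to the unitary group of a tracial matrix ultraproduct.
\end{theorem}

Embed $Q_0$ in a finitely presented group $Q_1$ normally generated by $w_0$ \cite[Lemma 3.6]{Miller}. Then $Q_1$ is infinite and invisible, and so is $Q=Q_1*Q_1$. As a free product of infinite groups, $Q$ has a non-zero homogeneous quasimorphism. Choose $w\in Q$ on which it exceeds twice its defect. Then
\begin{equation}\label{e:three}
\text{no product of three conjugates of $w^{\pm1}$ is trivial.}
\end{equation}

Write $Q=\langle x_1,\dots,x_s\mid r_1,\dots,r_t\rangle$ with all $r_j$ non-trivial words. Let $F$ be free on the $x_i$ and put $P=F\times F$, with word length $|\cdot|$. Let $D<P$ be the Mihailova subgroup, consisting of the pairs whose coordinates have the same image in $Q$. It is generated by the finite set $A$ of all $(x_i,x_i)$ and $(r_j,1)$. Put $g=(\tilde w,1)$, where $\tilde w\in F$ represents $w$. Then $g\notin D$.

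\begin{lemma}\label{l:gap}
For every $h\in P$ there is $C_h$ with the following property. For every isometric action of $P$ on some $\R^n$ whose linear part has finite image, and every $z\in\R^n$,
\[ |hz-z|^2\le C_h\sum_{a\in A}|az-z|^2. \]
\end{lemma}
\begin{proof}
Otherwise, after rescaling, there are such actions and points $z_i$ with $|hz_i-z_i|=1$ and $|az_i-z_i|\to0$ for all $a\in A$. The functions $\varphi_i(y)=\exp(-|yz_i-z_i|^2)$ are positive definite on $P$. Each factors through a product of two virtually abelian quotients of $F$, so it extends to a state on $C^*(F)\otimes_{\min}C^*(F)$. Let $\varphi$ be a weak$^*$ limit point. Then $\varphi(h)=e^{-1}$, while $\varphi=1$ on $A$. In particular $\varphi$ is $D$--bi-invariant.

It follows that $\tau(x)=\varphi(x,1)$ is a trace on $C^*(F)$, with $\varphi(x,y)=\tau(xy^{-1})$ and $\tau(r_j)=1$. Identify $C^*(F)$ with its opposite algebra by inversion. Then the functional $a\otimes b^{\mathrm{op}}\mapsto\tau(ab)$ is continuous for the minimal tensor norm.

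By Kirchberg's theorem \cite[Theorem 6.2.7]{BO}, a trace with this property is a limit of traces of matrix-valued unital completely positive maps which are asymptotically multiplicative in the normalized Hilbert--Schmidt norm. So $\tau=\operatorname{tr}\circ\sigma$ for a homomorphism $\sigma$ from $F$ to the unitary group of a tracial matrix ultraproduct. As $\tau(r_j)=1$, the map $\sigma$ factors through $Q$ and is trivial. Thus $\varphi$ is identically $1$, a contradiction.
\end{proof}

\subsection{The presentation}
Put $C=\max\{1,C_g\}$, fix an integer $k>288C$, and let $\nu=2k|A|$. Take a rose with $k$ oriented petals of each \emph{type} $a\in A$. Let $\Theta_0$ be a finite connected cover of girth at least $8$, and let $\Theta\to\Theta_0$ be the mod $2$ homology cover. The graph $\Theta$ is $\nu$--regular.

Form a graph $\Xi$ from $\Theta$ by joining every two vertices at distance at least $4$ by a \emph{leg}: a new path of $12$ oriented edges of type $g$. Then $\Xi$ has girth at least $8$, and any two vertices of $\Theta$ are at distance at most $12$ in $\Xi$.

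\begin{lemma}\label{l:labels}
There are a prime $q$, a subgroup $K\le\F_q^\times$ with $|K|\ge\nu\sqrt q$, and distinct elements $t_e\in\F_q$ indexed by the edges of $\Xi$, such that the differences $t_e-t_{e'}$, for ordered pairs $e\neq e'$, lie in distinct cosets of $K$.
\end{lemma}
\begin{proof}
Let $m$ be a large odd integer and $q\equiv1+2m\pmod{4m}$ a much larger prime. Let $K$ have index $2m$. Then $|K|$ is odd, so $-1\notin K$, which deals with reversed pairs. Choose the $t_e$ independently and uniformly. A given difference vanishes with probability $1/q$. Two differences coming from different unordered pairs are independent, so they lie in the same coset with probability at most $1/(2m)$. For large $m$, the union bound gives a suitable choice.
\end{proof}

Take copies $P_j$ of $P$ for $j\in\F_q$, and write $y_j\in P_j$ for the copy of $y\in P$. For $(\alpha,\beta)\in\F_q\times K$, let $\Xi_{\alpha,\beta}$ be a copy of $\Xi$. In it, an edge $e$ of type $y$ has \emph{index} $j=\alpha+\beta t_e$ and \emph{label} $y_j$. Distinct edges of one copy have distinct indices. By Lemma~\ref{l:labels},
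\begin{equation}\label{e:pairs}
\text{each pair $j\neq j'$ occurs on at most one pair of edges, in at most one copy.}
\end{equation}
Let $G$ be the quotient of the free product of the $P_j$ by the labels of all closed paths in the graphs $\Xi_{\alpha,\beta}$.

\begin{proposition}\label{p:vanish}
No finite index subgroup of $G$ maps onto $\Z$.
\end{proposition}
\begin{proof}
Otherwise, by induction of representations, $G$ acts isometrically on some $\R^n$, with finite linear part and no fixed point. Below, $\Ex$ denotes a uniform average. Choose $z$ minimizing the non-negative quadratic function $\Ex_{j,a}|a_jz-z|^2$, and let $\mc E$ be the minimum. Put $b(y)=yz-z$. Vanishing of the gradient says that
\begin{equation}\label{e:harmonic}
\sum_{j,a}\bigl(b(a_j)+b(a_j^{-1})\bigr)=0.
\end{equation}

For $s\neq0$, the sum $\sum_{\beta\in K}e^{2\pi is\beta/q}$ depends only on $sK$. By Parseval's identity its modulus is at most $\sqrt q\le|K|/\nu$. Hence, for $u,u'\colon\F_q\to\R^n$ and $t\neq t'$,
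\begin{equation}\label{e:mixing}
\bigl|\Ex_{\alpha,\beta}\langle u(\alpha+\beta t),u'(\alpha+\beta t')\rangle-\langle\Ex u,\Ex u'\rangle\bigr|\le\nu^{-1}\|u\|\,\|u'\|,
\end{equation}
where $\|u\|^2=\Ex|u|^2$.

In each copy of $\Xi$, fix a base vertex and set $f(\theta)=y_\theta z$, where $y_\theta\in G$ is the label of any path from the base vertex to $\theta$. For a vertex $\theta$ of $\Theta$, let $\Delta f(\theta)$ be the average of $f(\theta)-f(\theta')$ over its neighbors $\theta'$ in $\Theta$.

Fix $\theta$. For each of the $\nu$ edges $e$ of $\Theta$ at $\theta$, put $u_e(j)=b(a_j^{\pm1})$, according to the type and orientation of $e$. Then
\[ |\Delta f(\theta)|=\Bigl|\frac1\nu\sum_eu_e(\alpha+\beta t_e)\Bigr|. \]
Every type and orientation occurs $k$ times at $\theta$. So $\sum_e\|u_e\|^2=\nu\mc E$, and $\sum_e\Ex u_e=0$ by \eqref{e:harmonic}. Expanding the square and using \eqref{e:mixing}, we get
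\[ \Ex_{\alpha,\beta}|\Delta f(\theta)|^2\le 2\mc E/\nu. \]

Let $\bar f$ be the mean of $f$ over the vertices of $\Theta$ in the given copy. The index of a fixed edge of $\Xi$ is uniformly distributed. By Lemma~\ref{l:gap}, the squared difference of $f$ across that edge is at most $C|A|\mc E$ on average. Any two vertices of $\Theta$ are joined by at most $12$ edges. Averaging over copies and over vertices of $\Theta$, we obtain
\[ \Ex|f-\bar f|^2=\tfrac12\Ex|f(\theta)-f(\theta')|^2\le72\,C|A|\mc E. \]
Summation by parts gives $\Ex\langle\Delta f,f-\bar f\rangle=\mc E/2$. By Cauchy--Schwarz,
\[ \frac{\mc E^2}4\le\frac{2\mc E}\nu\cdot72\,C|A|\mc E=\frac{72C}k\,\mc E^2. \]
Since $k>288C$, we have $\mc E=0$. By Lemma~\ref{l:gap}, every $P_j$ fixes $z$. So $G$ fixes $z$, a contradiction.
\end{proof}

\subsection{A $\CAT(-1)$ complex}
Take a star with center $*$ and leaves $p_j$, $j\in\F_q$. Attach to it the cone on the barycentric subdivision of each $\Xi_{\alpha,\beta}$, sending every vertex of $\Xi_{\alpha,\beta}$ to $*$ and the midpoint of each edge of index $j$ to $p_j$. Place the group $P_j$ at $p_j$ and trivial groups elsewhere, and use the labels as twisting elements. This is a complex of groups with fundamental group $G$.

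Make each triangle hyperbolic, with angle $\pi/3$ at $*$, angle $\pi/2$ at $p_j$, and angle $\pi/8$ at the cone point. The links in the local developments are as follows.
\begin{itemize}
\item At a cone point the link is $\Xi$, with edges of length $\pi/4$.
\item At $p_j$ the link has vertex set $P_j$. For each edge of index $j$ and label $y_j$ in one of the copies, it has an edge of length $\pi$ from $x$ to $xy_j$, for every $x\in P_j$. This graph is locally finite and has no loops.
\item At $*$ the link is the bipartite graph joining each vertex of each copy to the indices of its incident edges. Its edges have length $\pi/3$, and it has girth at least $6$ by \eqref{e:pairs}.
\end{itemize}
No link has a cycle shorter than $2\pi$. By \cite[Theorem III.$\mc C$.4.17]{BH}, the complex of groups is developable, and its development $\mc Y$ is $\CAT(-1)$. We speak of \emph{base}, \emph{peripheral} and \emph{cone} vertices of $\mc Y$, and identify the base vertices with $G$.

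The group $G$ acts on $\mc Y$ cocompactly, and freely on edges. The infinite vertex stabilizers are the conjugates of the $P_j$, and these are isomorphic to $P$. By Gauss--Bonnet, $\mc Y$ satisfies a linear combinatorial isoperimetric inequality. Each edge lies in finitely many triangles, so it lies in finitely many circuits of any given length. Thus $\mc Y^{(1)}$ is a fine hyperbolic graph, and $G$ is hyperbolic relative to the $P_j$ \cite{Bowditch}.

\subsection{Walls}
A \emph{spoke} is an edge of $\mc Y$ joining a cone vertex to a peripheral vertex. At each end, its direction is the midpoint of an edge of the link described above. A \emph{cut} of a link is a partition of its vertices into two non-empty sets. The edges joining the two sets are its \emph{cut edges}. A cut assigns a side to every point of the link except the midpoints of its cut edges.

We use two kinds of cuts of $\Xi$.
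\begin{enumerate}
\item[(I)] The lifts of an edge of $\Theta_0$ are the cut edges of a cut of $\Theta$. Extend this cut to $\Xi$ by cutting the sixth edge of each leg whose ends lie on different sides.
\item[(II)] On one leg, cut the $i$th and $i'$th edges, where $i'-i\ge4$.
\end{enumerate}
In both cases the midpoints of distinct cut edges are at least $4$ edges apart, that is, at distance at least $\pi$.

\begin{lemma}\label{l:cuts}
Any two points $y,y'\in\Xi$ at least $4$ edges apart lie on opposite sides of one of these cuts.
\end{lemma}
\begin{proof}
Parametrize legs by $[0,12]$. Suppose first that one of the points, say $y$, lies in a leg at $t\in(\frac12,\frac{23}2)$. If $y'$ is not in the segment $[\frac12,\frac{23}2]$ of that leg, cut the first and last edges. Otherwise, by symmetry, $y'$ lies at $t'\ge t+4$. Cut at $\frac12$ and at the largest element of $\frac12+\Z$ below $t'$.

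In the remaining case, $y,y'$ are within $\frac12$ of vertices $\theta,\theta'$ of $\Theta$ at distance at least $3$. A path in $\Theta$ from $\theta$ to $\theta'$ projects to a mod $2$ chain in $\Theta_0$. This chain has at least three edges, since otherwise it would lift to a path of length at most $2$ from $\theta$ to $\theta'$. So at least three cuts of kind (I) separate $\theta$ from $\theta'$. Each of $y,y'$ is the midpoint of a cut edge for at most one of them, and a third one separates $y$ from $y'$.
\end{proof}

Next we choose multiplicities. Give a cut of kind (I), coming from an edge of type $a$, multiplicity $2|a|$. Give each cut of kind (II) multiplicity $2$ for the moment, and let $\ell$ be a large even integer. For $1\le i\le4$, the edges $i,i+4,i+8$ of a leg are now cut even numbers $\mu_1,\mu_2,\mu_3$ of times. Add $(\ell-\mu_1-\mu_2+\mu_3)/2$ copies of the cut through the first two of them, and do likewise for the other two pairs. Now every edge of type $a$ is cut $2|a|$ times, and every edge of type $g$ is cut $\ell$ times.

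In a peripheral link, with vertex set $P$, we also use two kinds of cuts. The \emph{tree cuts} are given by the hyperplanes of the product of the two Cayley trees, with multiplicity $2$. The \emph{coset cuts} are the partitions $\{yD,P\setminus yD\}$, with multiplicity $\ell/2-|g|$. This system is $P$--invariant. Since $A\subseteq D$ and $g\notin D$, an edge of type $a$ is again cut $2|a|$ times, and an edge of type $g$ is cut $\ell$ times. Midpoints of distinct edges are at distance at least $\pi$.

For each spoke, choose a bijection between the cuts through it at its two ends, counted with multiplicity. We can do this equivariantly, as $G$ acts freely on spokes. Form the graph whose vertices are the cuts at all cone and peripheral vertices, and whose edges are given by these bijections. Reduced paths in this graph map to local geodesics in $\mc Y$. So each component embeds in $\mc Y$ as a convex tree $W$, which we call a \emph{wall}.

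Since $W$ is a tree, the sides of its cuts can be matched along its spokes to give a locally constant $2$--coloring of $\mc N\setminus W$, where $\mc N$ is a regular neighborhood of $W$. Since $\mc Y$ is simply connected, this extends to a locally constant $2$--coloring of $\mc Y\setminus W$. Thus $W$ partitions the base vertices. By convexity, a geodesic leaving $W$ never returns, so its side is determined by its initial direction.

Two base vertices in a common coset are separated only by walls through the corresponding peripheral vertex, and there are finitely many such walls. So the partitions make $G$ a wallspace, and each partition comes from boundedly many walls. Let $X$ be the dual cube complex. The action of $G$ on $X$ is finitely spanned.

The graph of cuts has finitely many orbits of vertices and edges, so $\Stab(W)$ acts cocompactly on $W$. A group acting cocompactly on a connected quasi-isometrically embedded subgraph of $\mc Y^{(1)}$ is relatively quasi-convex \cite{MPW}. Hyperplane stabilizers in $X$ contain wall stabilizers with finite index, so they are relatively quasi-convex too.

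\begin{proposition}\label{p:proper}
The action of $G$ on $X$ is metrically proper.
\end{proposition}
\begin{proof}
Suppose at most $n$ walls separate $1$ from $y\in G$, and let $\gamma$ be the geodesic joining them in $\mc Y$. Suppose $\gamma$ meets a wall at a point where its two directions lie on opposite sides. Then that wall separates $1$ from $y$ and meets $\gamma$ nowhere else. Such a wall exists in each of the following cases.
\begin{itemize}
\item $\gamma$ crosses the interior of a spoke.
\item $\gamma$ passes through a cone vertex. This is Lemma~\ref{l:cuts}.
\item $\gamma$ passes through a peripheral vertex, and neither direction is a spoke. The two directions are at least $\pi$ apart, so they are nearest to distinct vertices of the link, and a tree cut separates these.
\end{itemize}
If $\gamma$ runs along a spoke, it passes through the cone vertex of that spoke. So the transverse crossings of spokes, together with the cone and peripheral vertices on $\gamma$, number at most $3n$. These points divide $\gamma$ into segments, each lying in the closed star of a base vertex. Let $1=y_0,y_1,\dots,y_m=y$ be these base vertices, with $m\le3n$.

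At a division point which is not a peripheral vertex, $y_i^{-1}y_{i+1}$ lies in a fixed finite set. At a peripheral vertex, $y_i^{-1}y_{i+1}$ lies in some $P_j$. All but boundedly many of the tree cuts separating $y_i$ from $y_{i+1}$ put the two directions of $\gamma$ on opposite sides. So $|y_i^{-1}y_{i+1}|$ is at most $n$ plus a constant. Hence there are finitely many possibilities for $y$.
\end{proof}

\begin{proposition}\label{p:dim}
The complex $X$ is finite-dimensional.
\end{proposition}
\begin{proof}
We apply Section~\ref{sec:walls}, with $X_V=X$. By Lemma~\ref{l:share}(2) and (C4), the sets $U^+(H)$ of a finite family of pairwise crossing hyperplanes all meet a ball of uniform radius. Such a ball meets boundedly many horoballs, and each $\mc H_p$ consists of finitely many $G_p$--orbits. So it suffices to bound the size of a pairwise crossing family of $G_p$--translates of one wall $W$. We regard $p$ as a peripheral vertex of $\mc Y$.

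Suppose $p\notin W$. By convexity, the directions from $p$ to $W$ form a set of diameter at most $\pi$ in the link of $p$. This link is locally finite and $G_p$ acts freely on it. So $W$ meets only finitely many of its translates, and disjoint walls do not cross.

Suppose $p\in W$, and let $W'\neq W$ be a $G_p$--translate. Their cuts at $p$ have disjoint sides $S$ and $S'$. Suppose they have no common cut edge. Then every edge of the link has both ends outside $S$ or both ends outside $S'$. By considering directions at $p$, we see that no base vertex lies on both the $S$--side of $W$ and the $S'$--side of $W'$. So $W$ and $W'$ can cross only if their cuts share an edge.

A tree cut shares edges with only finitely many of its translates. For coset cuts, identify $P/D$ with $Q$ by sending $(x,y)D$ to the image of $xy^{-1}$. If two coset cuts share an edge, the corresponding elements of $Q$ differ by a conjugate of $w^{\pm1}$. By \eqref{e:three}, no three of them pairwise share edges.
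\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Assertions (1) and (2) follow from the constructions above and Propositions~\ref{p:proper} and~\ref{p:dim}. Since $G$ is finitely generated, Proposition~\ref{p:vanish} shows that its finite index subgroups have finite abelianization. Finally, $G$ is infinite, and every non-trivial finitely generated subgroup of a right-angled Artin group maps onto $\Z$. So $G$ is not virtually special.
\end{proof}

\end{document}
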